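\documentclass[12pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newcommand{\uh}{\overline{u}}
\newcommand{\bp}{\mathbf p}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\title{\bf Pandora's Box Without the Core:\\ A Short Proof of the Robust Search Rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Auster and Che (2025) characterize minmax-regret search in Pandora's box problem. Boxes are searched in blocks, and under concave costs the blocks are singletons followed by one tail that starts at an explicit cutoff. Their proof constructs a saddle point and uses the core of a convex game to show that it is feasible. I give a short proof that takes an arbitrary saddle point and reads off its shape by comparing nearby boxes. The only outside result used is the minimax theorem. The argument also covers strictly log-concave costs, shows that the partition is generically unique, and removes concavity from the choice-overload theorem.
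\end{abstract}

\section{Introduction}

A consumer facing a long list of unfamiliar products must decide where to start and when to give up, often with no probabilities to guide her. \citet{AC} model this as a version of the Pandora's box problem of \citet{Weitzman} in which the decision-maker (DM) minimizes her maximal regret. Each box holds a fixed prize or nothing, opening costs differ across boxes, and the contents may be correlated in any way.

Their main result characterizes the optimal rule, in two parts. For any costs, the boxes split into contiguous blocks that are searched in order, each entirely or not at all (their Theorem~1). For concave costs, the blocks are singletons followed by a single tail, whose starting point is given by a formula (their Theorem~2). From this they deduce choice overload: adding a box above the cheapest one makes the DM less likely to search at all (their Theorem~3).

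Most of the work lies in the second part. Auster and Che write down a candidate saddle point, in two cases, and verify it. The candidate prescribes an expected search cost for every box in the tail, so they must show that some lottery over search orders delivers these costs. This takes the description of the core of a convex game due to \citet{Edmonds} and \citet{Ichiishi}, a reduction from all subsets of the tail to its prefixes, and a further reduction from prefixes to a single box.

This paper proves all three theorems without any of these steps. The game is finite, so it has a saddle point, and the lottery played there is automatically feasible. It remains only to find its shape. Let $c_i$ be the cost of box $i$ and let $\delta_i=(c_i-c_{i-1})/c_i$, which is strictly decreasing under concavity. Consider a block that ends at a box $e$ other than the last. The DM enters it with probability at most $\delta_{e+1}$, since otherwise Nature would move the prize to box $e+1$. If the block has several boxes, she enters it with probability at least $\delta_e$, since otherwise Nature would prefer its first box to its last. The two bounds are incompatible, so only the final block can have several boxes. The same equilibrium conditions then locate the start of that block.

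The shorter proof gives somewhat more. It uses concavity only through the monotonicity of $\delta_i$, and it needs no genericity assumption for the characterization. Outside finitely many values of the prize, it determines the partition at every saddle point. Choice overload turns out to hold, generically, for arbitrary costs.

\paragraph{Related Literature.}
The model, the three theorems under their original hypotheses, and the one-prize reduction are due to \citet{AC}, whose proofs are the only ones I know. My proof of Theorem~\ref{thm:blocks} is a compressed form of theirs: it applies to every omitted box the add-or-drop comparison that they apply to tied boxes. They also explain tail bunching informally as a tradeoff between cost differences and search priority, and they verify the bound $\delta_{e+1}$ for their candidate. What is new here is the derivation of the partition and its cutoff from necessary conditions alone, together with the proof of Theorem~\ref{thm:overload}.

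Two ingredients are classical. Ordering boxes by probability per unit cost goes back to \citet{Smith} and \citet{Bellman}. Hiding a prize with probabilities proportional to costs, which makes the search order irrelevant, is standard in box-search games \citep{Condon,Lidbetter13}; see \citet{Lidbetter25} for a survey and \citet{LL} for regret versions in which the searcher cannot quit. The polytope whose description I avoid is the scheduling polytope of \citet{Queyranne}. \citet{HL} solve search games over it, using mixtures of hiding strategies supported on subsets, as I do in the proof of Theorem~\ref{thm:overload}.

\section{Setting}\label{sec:setting}

There are $n$ boxes with opening costs $0<c_1<\dots<c_n<\uh$, each containing a prize $\uh$ or nothing. Write $[i,j]=\{i,\dots,j\}$ and $[k]=[1,k]$. The DM opens boxes one at a time, stops at the first prize, and may quit whenever she likes. A pure strategy is thus a \emph{plan} $\sigma$: a possibly empty list of distinct boxes, opened in order until a prize appears or the list ends. A \emph{rule} $a$ is a lottery over plans.

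\paragraph{Robust search.}
An oracle who sees the contents earns $\uh$ minus the cost of the cheapest prize box, or zero if there is no prize. The DM's \emph{regret} is the oracle's payoff minus her own expected payoff. A rule is \emph{robustly optimal} if it minimizes the maximal regret over all contents.

Discarding every prize but the cheapest leaves the oracle's payoff unchanged. It cannot help any plan, which now stops weakly later and finds a prize only if it did before. We may therefore restrict Nature to state $0$ (no prize) and states $i\in[n]$ (one prize, in box $i$). A saddle point of this reduced game is a saddle point of the full game, and a saddle point of the full game becomes one of the reduced game once the extra prizes are discarded. Like Auster and Che, I state all results for the reduced game. Nature's mixed strategy is $\bp=(p_0,\dots,p_n)$. Box $i$ is \emph{active} if $p_i>0$, and its \emph{ratio} is $\lambda_i=p_i/c_i$.

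By the minimax theorem \citep{vN}, every finite zero-sum game has a saddle point in mixed strategies, and every minmax strategy is part of one. At a saddle point $(a,\bp)$, call a plan \emph{used} if $a$ gives it positive probability. Every used plan maximizes the DM's expected payoff against $\bp$, and every state in the support of $\bp$ maximizes regret against $a$.

\paragraph{Payoffs.}
Let $g_i(\sigma)$ be the payoff of plan $\sigma$ in state $i$ minus its payoff in state $0$. Finding the prize yields $\uh$ and saves the rest of the list, so
\[
g_i(\sigma)=
\begin{cases}
\uh+\text{the total cost of the boxes listed after }i, & i\in\sigma,\\
0, & i\notin\sigma.
\end{cases}
\]
The expected payoff of $\sigma$ against $\bp$ is
\begin{equation}\label{eq:U}
\sum_{i\in[n]}p_ig_i(\sigma)-\sum_{i\in\sigma}c_i
=\sum_{i\in\sigma}c_i(\uh\lambda_i-1)+\sum_{i\text{ before }j\text{ in }\sigma}\lambda_ic_ic_j .
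\end{equation}
Given a rule, let $G_i$ be the expectation of $g_i$ and let $q_i$ be the probability that the plan lists $i$, with $q_0=1$. Regret in state $i$ equals regret in state $0$ plus $\uh-(c_i+G_i)$. Setting $z=\min\{\uh,\,c_1+G_1,\dots,c_n+G_n\}$, Nature's optimality therefore says
\begin{equation}\label{eq:N}
c_i+G_i=z\ \text{ for every active box }i,
\qquad\text{and}\qquad
z=\uh\ \text{ if }p_0>0 .
\end{equation}

\paragraph{Exhaustive search.}
For a nonempty set $S$ of boxes, let
\[
C(S)=\sum_{i\in S}c_i,\qquad \Sigma(S)=\sum_{i\in S}c_i^2,\qquad
\Phi(S)=\frac{C(S)^2+\Sigma(S)}{2C(S)}.
\]
List $S$ in any order, and let $E_i$ be the cumulative cost up to and including box $i$. Then
\begin{equation}\label{eq:acc}
\sum_{i\in S}c_iE_i=C(S)\Phi(S),
\end{equation}
because both sides contain each square $c_i^2$ once and each product $c_ic_j$ with $i<j$ once. So $\Phi(S)$ is the expected cost of finding a prize hidden in $S$ with probabilities proportional to costs. In particular, $\min_{i\in S}c_i\le\Phi(S)\le C(S)$. Adding a box to $S$ strictly raises $\Phi(S)$, as one sees by listing the new box last.

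\section{Analysis and Main Results}

I first obtain the block structure for arbitrary costs, and then identify the blocks. All proofs are in the Appendix.

\subsection{Blocks}

\begin{theorem}\label{thm:blocks}
At every saddle point, $\lambda_1\ge\dots\ge\lambda_n$ and $\lambda_1>0$. The active boxes thus form a set $[m]$, which splits into maximal intervals of constant ratio $B^{(1)},\dots,B^{(K)}$, called blocks, with ratios $\lambda^{(1)}>\dots>\lambda^{(K)}$. Every used plan lists $B^{(1)},\dots,B^{(k)}$ in full and in this order, for some $k\ge0$, and omits the other blocks. It can list an inactive box only after all the blocks.
\end{theorem}

This is Theorem~1 of Auster and Che. It rests on one observation about \eqref{eq:U}.

\begin{lemma}\label{lem:reply}
Let $\sigma$ be a best reply to $\bp$ that lists box $i$. Then $\sigma$ lists every active box $j$ with $\lambda_j\ge\lambda_i$, and lists it before $i$ if $\lambda_j>\lambda_i$.
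\end{lemma}

Intuitively, an empty box makes the remaining boxes more promising. If the last box on the list was worth opening, then any box with at least the same positive ratio is strictly worth opening next.

\subsection{The Tail Block}

Let $\delta_i=(c_i-c_{i-1})/c_i$, and assume that costs are strictly log-concave:
\begin{equation}\label{eq:LC}
\delta_2>\delta_3>\dots>\delta_n .
\end{equation}
Concave costs satisfy \eqref{eq:LC}, since the numerator of $\delta_i$ then weakly falls while the denominator strictly rises. For the tail $[k,n]$, write $C_k=C([k,n])$, $L_k=\Sigma([k,n])/C_k$ and $\Phi_k=\Phi([k,n])$, with $C_{n+1}=0$. Define
\[
\uh_{k:n}=c_k+\frac{C_k(L_k-c_k)}{\Phi_k-L_k}\quad(k<n),
\qquad \uh_{n:n}=c_n,
\qquad \theta_k=\max\{\Phi_k,\uh_{k:n}\}.
\]
Here $\Phi_k-L_k=\bigl(C_k^2-\Sigma([k,n])\bigr)/(2C_k)$ is positive for $k<n$, and $\uh_{k:n}$ is the cutoff of Auster and Che. The thresholds $\theta_k$ depend only on costs, and $\theta_n=c_n<\uh$.

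\begin{theorem}\label{thm:tail}
Assume \eqref{eq:LC}, and let $\ell^*=\min\{k:\theta_k\le\uh\}$. There is a saddle point at which all boxes are active and the blocks are
\[
\{1\},\ \dots,\ \{\ell^*-1\},\ [\ell^*,n].
\]
If $\uh\ne\theta_{\ell^*}$, every saddle point has these blocks.
\end{theorem}

Auster and Che assume concave costs and $\uh\neq\Phi(S)$ for all nonempty $S$. In that case $\ell^*$ is the least $k$ with $\uh>\Phi_k$ and $\uh\ge\uh_{k:n}$, which is their definition. Theorem~\ref{thm:tail} therefore contains their Theorem~2.

\paragraph{Outline of the proof.}
The first step finds the shape of the partition, by the two comparisons described in the Introduction.

\begin{lemma}\label{lem:shape}
Assume \eqref{eq:LC}. At every saddle point, all boxes are active and the blocks are $\{1\},\dots,\{\ell-1\},[\ell,n]$ for some $\ell$. For each $k<\ell$, we have $q_k\le\delta_{k+1}$, and the plan $(1,\dots,k-1)$ is used.
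\end{lemma}

The second step locates $\ell$.

\begin{lemma}\label{lem:cutoff}
In Lemma~\ref{lem:shape}, $\theta_\ell\le\uh$, and $\uh\le\theta_k$ for every $k<\ell$.
\end{lemma}

The first inequality holds because the tail must be worth searching, and because the DM can do no more for its cheapest box than open it first. The second comes from her willingness to quit before box $\ell-1$ when $p_0=0$, and from Nature's indifference when $p_0>0$. Together they force $\ell=\ell^*$ unless $\uh=\theta_{\ell^*}$, a case that follows by taking a limit.

\paragraph{Reach probabilities.}
The argument does not need the probabilities with which the DM enters the blocks, but it yields them.

\begin{corollary}\label{cor:reach}
In Lemma~\ref{lem:shape}, suppose $\uh\ne\Phi_\ell$. The DM lists the tail with probability
\[
Q=\min\left\{\frac{\uh-L_\ell}{\uh+C_\ell-\Phi_\ell},\ \frac{L_\ell-c_{\ell-1}}{\Phi_\ell}\right\},
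\]
where the second term is omitted if $\ell=1$. If $\ell\ge2$, then
\[
\uh q_{\ell-1}=L_\ell-c_{\ell-1}+Q(\uh-\Phi_\ell),
\qquad
\uh q_k=c_{k+1}-c_k+q_{k+1}(\uh-c_{k+1})\quad(k\le\ell-2).
\]
\end{corollary}

The two terms of the minimum correspond to Cases A and B in the construction of Auster and Che.

\section{Comparative Statics}

Choice overload follows from the block structure, whatever the partition is.

\begin{theorem}\label{thm:overload}
Add a box whose cost lies in $(c_1,\uh)$ and differs from the other costs. Suppose that $\uh\neq\Phi([k])$ for all $k\in[n]$, or that the enlarged menu satisfies \eqref{eq:LC}. Let $a$ and $\tilde a$ be any robustly optimal rules for the original and the enlarged menu. Then the probability of opening at least one box is weakly lower under $\tilde a$ than under $a$.
\end{theorem}

Theorem~3 of Auster and Che is the case in which both menus are concave and both rules come from their construction. The idea of the proof is to delete the new box from $\tilde a$. This gives a rule for the original menu that starts searching exactly as often as $\tilde a$. After its first block is sorted, that rule does worst when the prize is in one of the first few boxes. Rule $a$ must do at least as well there, which it can only do by starting at least as often.

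\section{Conclusion}

The optimal rule of \citet{AC} can be identified without asking which vectors of expected search costs are feasible. The price is that the lottery within the tail comes from the minimax theorem, so the argument does not give their feasibility criterion for arbitrary vectors. I have also not revisited their results on flatter cost profiles or their extensions of the model.

\appendix
\section{Proofs}

\subsection{Proof of Lemma \ref{lem:reply}}

Reordering $\sigma$ changes only the last sum in \eqref{eq:U}. Each pair contributes most when the box with the higher ratio comes first, and sorting achieves this for all pairs at once. So ratios weakly decrease along $\sigma$.

Let $e$ be the last box of $\sigma$, let $P=\sum_{h\in\sigma}p_h$, and let $j$ be an omitted active box. By \eqref{eq:U}, appending $j$ adds $c_j(\uh\lambda_j-1+P)$, and dropping $e$ subtracts $c_e(\uh\lambda_e-1+P-p_e)$. Neither change is profitable, so
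\[
0<\uh\lambda_j\le 1-P\le\uh\lambda_e-p_e .
\]
Hence $p_e>0$ and $\lambda_j<\lambda_e\le\lambda_i$. \qed

\subsection{Proof of Theorem \ref{thm:blocks}}

Suppose $i<j$ and $\lambda_i<\lambda_j$. Then $j$ is active, and by Lemma~\ref{lem:reply} every used plan that lists $i$ lists $j$ earlier. So $G_j\ge G_i$ and $c_j+G_j>c_i+G_i\ge z$, contrary to \eqref{eq:N}. If no box were active, only the empty plan would be used, giving $z=c_1<\uh$ with $p_0=1$, again contrary to \eqref{eq:N}. The description of used plans is now Lemma~\ref{lem:reply}. \qed

\subsection{Proof of Lemma \ref{lem:shape}}

Let $e<n$ be the last box of a block.

\medskip\noindent\textbf{Step 1: $q_e\le\delta_{e+1}$.}
A used plan that lists $e+1$ lists $e$ earlier, and $\uh>c_{e+1}$. Hence $g_e-g_{e+1}\ge c_{e+1}$ for the used plans that list $e$, and $g_e=g_{e+1}=0$ for the others. By \eqref{eq:N},
\[
q_ec_{e+1}\le G_e-G_{e+1}\le c_{e+1}-c_e .
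\]

\noindent\textbf{Step 2: $q_e<q_{e-1}$.}
For $e=1$ this follows from $\delta_2<1$. For $e\ge2$, Theorem~\ref{thm:blocks} gives $q_e\le q_{e-1}$. Suppose equality holds, and let $b$ be the first box of the block containing $e-1$. Each used plan then lists the boxes of $[b,e]$ consecutively, in some order, or omits them all. In the first case $g_b-g_e\le C([b+1,e])$. By \eqref{eq:N}, Step~1 and \eqref{eq:LC},
\[
c_e-c_b=G_b-G_e\le q_e\sum_{i=b+1}^e c_i<\sum_{i=b+1}^e\delta_ic_i=c_e-c_b ,
\]
a contradiction.

Since $q$ is constant on blocks, every block that ends before $n$ is a singleton $\{e\}$. Since $q_e<q_{e-1}$, the plan $(1,\dots,e-1)$ is used.

\medskip\noindent\textbf{Step 3: all boxes are active.}
Suppose the last active box is $m<n$, so that $(1,\dots,m-1)$ is used. If $p_0=0$, appending $m$ gains $p_m(\uh-c_m)>0$, which is impossible. If $p_0>0$, listing the inactive box $n$ is a strict loss. Then $G_n=0$ and $z\le c_n<\uh$, contrary to \eqref{eq:N}. \qed

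\subsection{Proof of Lemma \ref{lem:cutoff}}

Define
\[
\alpha_k=\frac{\uh-c_k}{\uh+C_{k+1}},
\qquad
\beta_k=\frac{\sum_{i\ge k}c_i(\uh-c_i)}{\sum_{i\ge k}c_i(\uh+C_{i+1})}
=\frac{\uh-L_k}{\uh+C_k-\Phi_k},
\]
where the last equality is \eqref{eq:acc}. For $k<n$, the difference $\beta_k-\alpha_k$ has the sign of $\uh-\uh_{k:n}$, because
\[
(\uh-L_k)(\uh+C_{k+1})-(\uh-c_k)(\uh+C_k-\Phi_k)
=(\Phi_k-L_k)(\uh-c_k)-C_k(L_k-c_k).
\]
Let $Q=q_n$ be the probability of listing the tail $[\ell,n]$. Averaging \eqref{eq:N} over the tail with weights $c_i/C_\ell$, and using \eqref{eq:acc}, gives
\begin{equation}\label{eq:avg}
z=L_\ell+Q(\uh+C_\ell-\Phi_\ell).
\end{equation}
Also by \eqref{eq:acc}, appending the tail, in any order, to the plan $(1,\dots,\ell-1)$ gains
\begin{equation}\label{eq:gain}
\lambda_nC_\ell(\uh-\Phi_\ell)-p_0C_\ell .
\end{equation}

\noindent\textbf{Step 1: $\theta_\ell\le\uh$.}
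This is clear for $\ell=n$, so let $\ell<n$. Then $Q>0$, since otherwise \eqref{eq:N} would give $c_\ell=c_n$. Thus \eqref{eq:gain} is nonnegative, and $\uh\ge\Phi_\ell$. Next, $z-c_\ell=G_\ell\le Q(\uh+C_{\ell+1})$, so by \eqref{eq:avg}
\[
\frac{z-c_\ell}{\uh+C_\ell-c_\ell}\le\frac{z-L_\ell}{\uh+C_\ell-\Phi_\ell}.
\]
The right side has the smaller denominator, so the inequality persists when $z$ is raised to $\uh$. This gives $\alpha_\ell\le\beta_\ell$, that is, $\uh\ge\uh_{\ell:n}$.

\medskip\noindent\textbf{Step 2: $\uh\le\theta_k$ for $k<\ell$.}
Suppose first that $p_0=0$. The plan $(1,\dots,\ell-2)$ is used, so appending $\ell-1,\dots,n$ to it is not profitable:
\[
\lambda_nC_{\ell-1}(\uh-\Phi_{\ell-1})+(\lambda_{\ell-1}-\lambda_n)\,c_{\ell-1}(\uh-c_{\ell-1})\le0 .
\]
The second term is positive, so $\uh<\Phi_{\ell-1}\le\Phi_k$.

Suppose now that $p_0>0$. Then $z=\uh$, and \eqref{eq:avg} says $Q=\beta_\ell$. For each $k<\ell$, \eqref{eq:N} reads
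\[
\uh-c_k=q_k\uh+\sum_{j>k}q_jc_j .
\]
So $\alpha_k$ is a weighted average of $q_k\ge\dots\ge q_n$, and $Q\le\alpha_k\le q_k\le\delta_{k+1}$. But
\[
\alpha_k=\frac{(c_{k+1}-c_k)+(\uh-c_{k+1})}{c_{k+1}+(\uh+C_{k+2})}
\]
is also a weighted average of $\delta_{k+1}$ and $\alpha_{k+1}$, with positive weights, so $\alpha_k\ge\alpha_{k+1}$. Hence $\alpha_1\ge\dots\ge\alpha_{\ell-1}\ge\beta_\ell$. By its definition, $\beta_k$ is a weighted average of $\alpha_k,\dots,\alpha_{\ell-1}$ and $\beta_\ell$. Therefore $\beta_k\le\alpha_k$, that is, $\uh\le\uh_{k:n}$. \qed

\subsection{Proof of Theorem \ref{thm:tail}}

By Lemma~\ref{lem:cutoff}, every saddle point has $\ell\ge\ell^*$, with equality if $\uh>\theta_{\ell^*}$. If $\uh=\theta_{\ell^*}$, take saddle points for a sequence of larger prizes decreasing to $\uh$. By Lemma~\ref{lem:cutoff}, each has constant ratios on $[\ell^*,n]$. A subsequence converges, and by continuity its limit is a saddle point for $\uh$ with constant ratios on $[\ell^*,n]$. By Lemma~\ref{lem:shape}, all boxes are active at this limit and $\ell\le\ell^*$. \qed

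\subsection{Proof of Corollary \ref{cor:reach}}

For $k<\ell$, \eqref{eq:N} reads $z=c_k+q_k\uh+\sum_{j>k}q_jc_j$. Subtracting consecutive equations, and \eqref{eq:avg} from the last one, gives the formulas for the $q_k$. The inequality $z\le\uh$ says that $Q$ is at most the first term of the minimum, and for $\ell\ge2$ the inequality $Q\le q_{\ell-1}$ says that it is at most the second. If $p_0>0$, the first bound is tight. If $p_0=0$, then \eqref{eq:gain} is positive, so $Q=q_{\ell-1}$. Since $Q\le\beta_\ell<1$, this forces $\ell\ge2$, and the second bound is tight. \qed

\subsection{Proof of Theorem \ref{thm:overload}}

Let $s$ and $\tilde s$ be the probabilities of opening at least one box under $a$ and $\tilde a$, and assume $\tilde s>0$. Call the new box $*$ and keep the old labels for the others. Let $\tilde B$ be the first block at a saddle point containing $\tilde a$. It contains box $1$, so $\tilde B\setminus\{*\}=[b]$ for some $b\ge1$. For $k\in[n]$, let $\pi^k$ hide the prize in $[k]$ with probabilities proportional to costs, and let $\pi^0$ be state $0$.

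\medskip\noindent\textbf{Step 1: $\uh>\Phi([k])$ for $1\le k\le b$.}
A nonempty used plan begins with all of $\tilde B$. Its expected payoff is $\uh-\Phi(\tilde B)$ if the prize is in $\tilde B$, and at most $\uh-C(\tilde B)\le\uh-\Phi(\tilde B)$ otherwise. It does at least as well as the empty plan, so $\uh\ge\Phi(\tilde B)\ge\Phi([k])$. Under the first hypothesis, $\uh\neq\Phi([k])$. Under the second, Lemma~\ref{lem:shape} shows that either $*\in\tilde B$, so $\Phi(\tilde B)>\Phi([k])$, or $\tilde B=\{1\}$, so $\Phi([k])=c_1<\uh$.

\medskip\noindent\textbf{Step 2: deleting the new box.}
Let $\varepsilon=\tilde s\,c_*$ if $*\in\tilde B$, and $\varepsilon=0$ otherwise. Deleting $*$ from the plans of $\tilde a$ lowers regret by at most $\varepsilon$ in the states of $[b]$, and by at least $\varepsilon$ in the other states of the original menu, including $0$. The states of $[b]$ had maximal regret before the deletion, so regret against $\pi^b$ is now at least the regret in any state outside $[b]$.

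Next, sort the boxes of $[b]$ in increasing order within each nonempty plan, and call the resulting rule $a'$. Sorting changes neither the regret in states outside $[b]$ nor, by \eqref{eq:acc}, the regret against $\pi^b$. Hence, among $\pi^0,\dots,\pi^n$, the regret of $a'$ is maximized by some $\pi^k$ with $1\le k\le b$.

\medskip\noindent\textbf{Step 3: comparing $a'$ with $a$.}
Nature's optimal strategy for the original menu has weakly decreasing ratios, so it is a mixture of $\pi^0,\dots,\pi^n$. The regret of $a'$ against $\pi^k$ is therefore at least the value of that game, while the regret of $a$ is at most the value. So $a$ earns at least as much as $a'$ against $\pi^k$.

Rule $a'$ earns $\tilde s\,(\uh-\Phi([k]))$. By Lemma~\ref{lem:reply}, a best reply to $\pi^k$ is empty or begins with all of $[k]$, so by Step~1 no plan earns more than $\uh-\Phi([k])>0$. Thus $a$ earns at most $s\,(\uh-\Phi([k]))$, and $\tilde s\le s$. \qed

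\end{document}
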